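\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frb}{\mathfrak b}
\newcommand{\frd}{\mathfrak d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\hU}{\widehat U}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Affinoid quantum groups]{Affinoid quantum groups and a $p$-adic Drinfeld--Kohno theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

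\begin{abstract}
Let $\frg$ be a split simple Lie algebra over a finite extension of $\Q_p$. We prove that Drinfeld's formal isomorphism between the quantized and the classical enveloping algebra of $\frg$ can be chosen to converge $p$-adically. If $p>3$ exceeds the Coxeter number and the field has small ramification, this determines exactly when an affinoid quantum group is isomorphic to the corresponding affinoid enveloping algebra. As an application, we obtain a Drinfeld--Kohno theorem for $p$-adic Banach modules. For every $p$, we also prove a rigidity theorem for arbitrary convergent deformations of the enveloping algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$ and let $\frg$ be a split simple Lie algebra. We write $U$ for its enveloping algebra over $K$ and $U_q$ for the Drinfeld--Jimbo quantum group.

When $q=e^{\hbar/2}$ is a formal parameter, Drinfeld showed that the quantum group is isomorphic to $U[[\hbar]]$ as an algebra \cite{Dr1}. Moreover, its coproduct and $R$-matrix arise by a twist from the classical coproduct and the Casimir tensor \cite{Dr2}. This is the Drinfeld--Kohno theorem, cf.\ also \cite{Ko}. The series involved have coefficients of unbounded degree, so they have no algebraic meaning for a numerical value of $q$. Over $K$, however, one may hope that they converge in the affinoid enveloping algebras $\hU_r$ of Ardakov and Wadsley \cite{AW}. These are quantizations of the closed polydiscs of radius $r\geq1$ in $\frg^*$.

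Non-archimedean completions of quantum groups were proposed by Soibelman \cite{So} and developed, in several versions, by Dupr\'e \cite{Du1}, \cite{Du2} and Smith \cite{Sm}. Smith raised two problems: whether analytic quantum groups are trivial deformations of completed enveloping algebras, and whether there is a $p$-adic Drinfeld--Kohno theorem. He approached them through bounded Lie algebra cohomology. For $\mathfrak{sl}_n$ an explicit formal isomorphism is due to Appel and Gautam \cite{AG}, but as far as we know both problems have remained open for general $\frg$. In this paper we solve them for completions on polydiscs around the counit.

To a nonzero integral element $\varpi\in K$ we attach an affinoid quantum group $\hU_{q,\varpi}$, which is the analogue of $\hU_r$ for $r=|\varpi|^{-1}$. Suppose that $p>3$ exceeds the Coxeter number and put $\theta=p^{-1/(p-2)}$. Our main result (Thm.~\ref{thm-main}) is an isomorphism of Banach algebras
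$$\hU_{q,\varpi}\stackrel{\simeq}{\longrightarrow}\hU_r\qquad\text{whenever}\quad |q-1|<\theta\,|\varpi| .$$
If the ramification index of $K$ is smaller than $p-2$, for instance if $K=\Q_p$, this is best possible: the two algebras are isomorphic if and only if $|q-1|<|\varpi|$.

As an application, we show that for $|q-1|<\theta|\varpi|^2$ the isomorphism underlies an equivalence of braided monoidal categories of Banach modules (Thm.~\ref{thm-DK}). The associator on the classical side is a rational Drinfeld associator. We do not treat its relation to Furusho's $p$-adic KZ equation \cite{Fu}. For highly ramified $K$ we also leave open whether $\theta$ can be replaced by $p^{-1/(p-1)}$, the radius of the exponential series.

The sections are organized as follows. In section 2 we show that $H^2(\frg,\hU_r)$ never vanishes, so that Drinfeld's cohomological argument does not carry over directly. We then prove a substitute, namely a Whitehead lemma whose denominators grow only polynomially. In section 3 we deduce, for every prime $p$, that any convergent deformation of $U$ becomes trivial once the radius is shrunk by a constant factor. The iteration used there is modelled on Conn's linearization of analytic Poisson structures \cite{Co}. In section 4 we obtain the explicit constant $\theta$ for quantum groups. Here we insert the associator of Alekseev, Podkopaeva and \v{S}evera \cite{APS} into the twist of Etingof and Kazhdan \cite{EK1}, and we read off the isomorphism from the $R$-matrix. Section 5 contains the main result and section 6 the Drinfeld--Kohno theorem. In section 7 we record consequences for characters and canonical dimension.

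\medskip
{\it Notation and conventions:} We let $o$, $\pi$ and $k$ be the valuation ring, a uniformizer and the residue field of $K$, and we normalize $|p|=p^{-1}$. We fix a triangular decomposition $\frg=\frn^-\oplus\frh\oplus\frn$, with Borel subalgebras $\frb^{\pm}$ and $N$ positive roots. We also fix a Chevalley basis $f_\beta,h_i,e_\beta$ and enumerate it in this order as $x_1,\dots,x_d$. Its span over a ring $R$ is $\frg_R$. The Cartan matrix is $(a_{ij})$. The invariant form is normalized by $(\alpha_i,\alpha_j)=d_ia_{ij}$ with $\min d_i=1$. We denote its Casimir tensor by $t\in\frg\otimes\frg$ and the component of $t$ in $\frh\otimes\frh$ by $t_0$.

The algebra $U_q$ has generators $E_i,F_i,K_i^{\pm1}$. The $K_i$ commute and, with $q_i=q^{d_i}$, one has
$$K_iE_j=q_i^{a_{ij}}E_jK_i,\qquad K_iF_j=q_i^{-a_{ij}}F_jK_i,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},$$
together with the quantum Serre relations. In the formal version $U_\hbar$ one has $q=e^{\hbar/2}$ and $K_i=q_i^{H_i}$. We use the coproduct
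$$\Delta_qE_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta_qF_i=F_i\otimes1+K_i^{-1}\otimes F_i,\qquad \Delta_qK_i=K_i\otimes K_i.$$
The universal $R$-matrix is
\begin{equation}\label{eq-R}
R=q^{t_0}\sum_{\mu\geq0}\Theta_\mu,\qquad \Theta_0=1,\qquad \Theta_{\alpha_i}=(q_i-q_i^{-1})E_i\otimes F_i .
\end{equation}
Here $\Theta_\mu$ is a finite sum of tensors of weight $(\mu,-\mu)$. Its coefficients are rational functions of $q$ with poles only at $0$ and at roots of unity, cf.\ \cite[8.3]{CP}. The coproduct of $U$ is denoted by $\Delta$.

\section{Norms and cohomology}

In this section we introduce the affinoid enveloping algebras and examine to what extent Whitehead's second lemma holds for them.

For a real number $r\geq1$ we put
$$\Big\|\sum_\alpha a_\alpha x^\alpha\Big\|_r=\max_\alpha|a_\alpha|\,r^{|\alpha|},$$
where $x^\alpha$ runs through the ordered monomials. We abbreviate $\|\cdot\|=\|\cdot\|_1$. The structure constants of $\frg$ are integers, so
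\begin{equation}\label{eq-norm}
\|uv\|_r\leq\|u\|_r\|v\|_r,\qquad \|[u,v]\|_r\leq r^{-1}\|u\|_r\|v\|_r .
\end{equation}
The completion of $U$ is denoted by $\hU_r$. If $r=|\varpi|^{-1}$ with $\varpi\in o$, its unit ball is the $\pi$-adic completion of $U(\varpi\frg_o)$. Tensor powers of $U$ are normed in the same way. Projections onto weight spaces do not increase norms. The norm of a cochain is the largest norm of its values on basis vectors. All cohomology is taken with respect to the adjoint action.

\begin{prop}\label{prop-H2}
One has $H^2(\frg_K,\hU_r)\neq0$ for every $r\geq1$.
\end{prop}

\begin{proof}
Let $e,h,f$ be the triple belonging to a simple root. The divided powers of $\ad e$ and $\ad f$ preserve $\frg_\Z$. By the binomial formula, $[x,e^n]$ and $[x,f^n]$ therefore lie in $nU(\frg_\Z)$ for $x\in\frg_\Z$. Consider the cocycle $\eta(x)=n^{-1}[x,f^n]$ and the cochain $\xi=e^n\eta$. We have
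$$d\xi(x,y)=[x,e^n]\eta(y)-[y,e^n]\eta(x),$$
so that $\|d\xi\|_r\leq|n|r^{2n}$. Moreover, $\xi(h)=-2e^nf^n$.

Suppose that $H^2$ vanishes. By the open mapping theorem there is a constant $C$ such that, for each $n$, some cocycle $\eta'$ satisfies $\|\xi-\eta'\|_r\leq C|n|r^{2n}$. Since $\xi$ has weight zero, we may assume the same of $\eta'$. Cartan's formula then gives $d(\eta'(h))=h\cdot\eta'=0$. Thus $\eta'(h)$ is central, and so it is fixed by the isometric automorphism $\sigma=\exp(\ad e)$. On the other hand,
$$\sigma(e^nf^n)-e^nf^n=e^n(f+h-e)^n-e^nf^n$$
contains $e^{2n}$ with coefficient $\pm1$. It follows that $|2|\leq C|n|$ for all $n$, which fails for large powers of $p$.
\end{proof}

Let $U_{\leq n}$ denote the elements of $U$ of degree at most $n$.

\begin{prop}\label{prop-Whitehead}
There is a constant $c$, depending only on $\frg$ and $p$, with the following property. For $n\geq2$, every $2$-cocycle $\omega$ of $\frg_K$ with values in $U_{\leq n}$ equals $d\xi$, where $\xi$ has values in $U_{\leq n}$ and
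$$\|\xi\|\leq n^c\,\|\omega\| .$$
\end{prop}

\begin{proof}
Let $L=U(\frg_o)\cap U_{\leq n}$, and let $C^\bullet$ be the standard cochain complex of $\frg_o$ with values in $L$. It is the direct sum of its weight spaces. The divided powers $e_\beta^{(j)},f_\beta^{(j)}$ act on it by maps of complexes. By Cartan's formula, $\frg_o$ acts as zero on its cohomology.

Put $m_\beta=\langle\rho,\beta^\vee\rangle$ for $\beta>0$, where $\rho$ is half the sum of the positive roots. There is an integer $b$, depending only on $\frg$, such that $m_\beta+|\langle\mu,\beta^\vee\rangle|_\infty\leq bn$ for all $\beta>0$ and all weights $\mu$ of $C^\bullet$. Let $\delta$ be the least common multiple of $1,\dots,bn$. Then $|\delta|\geq(bn)^{-1}$. It suffices to find a nonzero integer $a$, depending only on $\frg$, such that $a\delta^{2N}$ annihilates $H^2(C^\bullet)$.

A class of weight $\mu\neq0$ is killed by all $\mu(h_i)$, hence by $\delta$. So let $z$ be a cocycle of weight zero. Put
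$$P_\beta z=\sum_{j\geq0}(-1)^j\binom{m_\beta+j}{j}^{-1}f_\beta^{(j)}e_\beta^{(j)}z .$$
Only terms with $m_\beta+j\leq bn$ are nonzero. For these, both $j$ (if positive) and the binomial coefficient divide $\delta$. For $j\geq1$ the cocycle $je_\beta^{(j)}z=e_\beta\cdot e_\beta^{(j-1)}z$ is a coboundary. Hence $\delta^2P_\beta z$ is a cocycle of weight zero in $C^2$, and it is cohomologous to $\delta^2z$.

The product $P$ of the $P_\beta$, taken in a normal ordering of the positive roots, is the extremal projector of Asherova, Smirnov and Tolstoy \cite{AST}, restricted to weight zero. Its image is annihilated by $\frn$. In a finite-dimensional module, a vector of weight zero annihilated by $\frn$ is invariant. So $\delta^{2N}z$ is cohomologous to the invariant cocycle $z'=\delta^{2N}Pz\in C^2$.

It remains to treat invariant cocycles. Regard the identity of $\bigwedge^2\frg_\Z$ as a $2$-cochain. Let $Q$ be the quotient of $\bigwedge^2\frg_\Z$ by the submodule generated by the values of its differential. The projection $u:\bigwedge^2\frg_\Z\to Q$ is a cocycle. By Whitehead's lemma over $\Q$, its class has some finite order $a$. Since $z'$ is a $\frg_\Z$-linear map and a cocycle, it is the image of $u$ under a module homomorphism $Q\to L$. Thus $az'$ is a coboundary.
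\end{proof}

\section{Convergent deformations and rigidity}

In this section $p$ is arbitrary. Let $\cA$ be a $K[[\hbar]]$-algebra which is $\hbar$-adically complete and torsion-free, with $\cA/\hbar\cA=U$. A {\it frame} is a tuple $X=(X_1,\dots,X_d)$ of lifts of $x_1,\dots,x_d$. For $u=\sum a_\alpha x^\alpha\in U$ we put $u(X)=\sum a_\alpha X^\alpha$. Every element of $\cA$ has a unique expansion $\sum_n\hbar^nu_n(X)$ with $u_n\in U$. For $\tau>0$ and $w\in\Z$ we define
$$\cA_w(X,\tau)=\Big\{\sum_{n\geq0}\hbar^nu_n(X)\ :\ \deg u_n\leq n+w,\ \ \|u_n\|\leq\tau^{-n}\Big\}.$$
This is an $\hbar$-adically closed subgroup of $\cA$. The {\it defect} of $X$ is the alternating map
$$\omega_X(x,y)=[x(X),y(X)]-[x,y](X),\qquad x,y\in\frg_K .$$

\begin{dfn}
The frame $X$ is a {\it $\tau$-frame} if all $\omega_X(x_i,x_j)$ lie in $\cA_1(X,\tau)$. The deformation $\cA$ is {\it convergent} if it has a $\tau$-frame for some $\tau>0$.
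\end{dfn}

A $\tau$-frame is also a $\tau'$-frame for every $\tau'\leq\tau$.

\begin{lemma}\label{lem-frame}
Let $X$ be a $\tau$-frame and write $\cA_w=\cA_w(X,\tau)$.
\begin{itemize}
\item[(i)] One has $\cA_v\cA_w\subseteq\cA_{v+w}$ and $[\cA_v,\cA_w]\subseteq\cA_{v+w-1}$.
\item[(ii)] Any frame $Y$ with entries in $\cA_1$ is a $\tau$-frame, and $\cA_w(Y,\tau)=\cA_w$ for all $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cA'_w$ be the closed subgroup generated by the elements $a\hbar^nW$, where $|a|\leq\tau^{-n}$ and $W$ is any word in the $X_i$ of length at most $n+w$. These groups are multiplicative in the sense of (i). Since $[X_i,X_j]\in\cA_1$, interchanging two adjacent letters changes a generator of $\cA'_w$ by an element of $\cA'_{w-1}$. This gives the commutator rule for the $\cA'_w$. It also shows that $\cA'_w$ lies in the closure of $\cA_w+\cA'_{w-1}$. Now $\cA'_{-m}\subseteq\hbar^m\cA$ for all $m\geq 0$, so iteration gives $\cA'_w=\cA_w$. This proves (i).

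In (ii) we have $Y^\alpha-X^\alpha\in\cA_{|\alpha|}\cap\hbar\cA$ by (i). Hence $\cA_w(Y,\tau)\subseteq\cA_w$. The opposite inclusion follows by successive approximation in powers of $\hbar$. The values $\omega_Y(x_i,x_j)$ lie in $\cA_1$ by (i).
\end{proof}

Let $X$ be a $\tau$-frame, and let $\hbar_0\in K$ and $r\geq1$ satisfy $r|\hbar_0|<\tau$. We denote by $\cA_{\hbar_0,r}$ the Banach space with orthogonal basis $X^\alpha$, where $X^\alpha$ has norm $r^{|\alpha|}$. The substitution $\hbar=\hbar_0$ maps $\cA_w$ into this space, since the $n$-th term of a series in $\cA_w$ acquires norm at most $r^w(r|\hbar_0|/\tau)^n$. Substituting into the products $X^\alpha X^\beta$ defines a continuous multiplication on $\cA_{\hbar_0,r}$. A rearrangement of convergent series shows that substitution is multiplicative on $\bigcup_w\cA_w$. So $\cA_{\hbar_0,r}$ is an associative Banach algebra.

\begin{thm}\label{thm-rigid}
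There is a constant $\varepsilon>0$, depending only on $\frg$ and $p$, with the following property. If $X$ is a $\tau$-frame of $\cA$, then there is a frame $Y$ with entries in $\cA_1(X,\varepsilon\tau)$ and with $\omega_Y=0$. For $r|\hbar_0|<\varepsilon\tau$ it induces an isometric isomorphism of algebras
$$\hU_r\stackrel{\simeq}{\longrightarrow}\cA_{\hbar_0,r}.$$
\end{thm}

\begin{proof}
Suppose that $X$ is a $\tau$-frame whose defect is divisible by $\hbar^m$, where $m\geq1$. Write $\omega_X=\sum_{n\geq m}\hbar^n\omega_n(X)$. The map $u\mapsto u(X)$ is then an isomorphism of algebras $U[\hbar]/(\hbar^m)\to\cA/\hbar^m\cA$. The Jacobi identity in $\cA$ reads
$$\sum_{\rm cyclic}\big([x(X),\omega_X(y,z)]+\omega_X(x,[y,z])\big)=0 .$$
Modulo $\hbar^{2m}$ it says that $\omega_n$ is a $2$-cocycle with values in $U_{\leq n+1}$ for $m\leq n<2m$. By Prop.~\ref{prop-Whitehead} we have $\omega_n=d\xi_n$, where $\xi_n$ has values in $U_{\leq n+1}$ and $\|\xi_n\|\leq(2m)^c\tau^{-n}$. Put
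$$X'_i=X_i-\sum_{m\leq n<2m}\hbar^n\xi_n(x_i)(X),\qquad \tau'=(2m)^{-c/m}\tau .$$
Then $X'_i\in\cA_1(X,\tau')$, so $X'$ is a $\tau'$-frame by Lem.~\ref{lem-frame}. By construction its defect is divisible by $\hbar^{2m}$.

We apply this step for $m=1,2,4,\dots$. The parameter $\tau$ is multiplied in total by
$$\varepsilon=\prod_{j\geq0}2^{-c(j+1)/2^j}=16^{-c}.$$
By Lem.~\ref{lem-frame} (ii), all the frames obtained have entries in $\cA_1(X,\varepsilon\tau)$. They converge $\hbar$-adically, and their limit is the required frame $Y$.

Since $\omega_Y=0$, the rule $x^\alpha\mapsto Y^\alpha|_{\hbar=\hbar_0}$ defines an algebra homomorphism $U\to\cA_{\hbar_0,r}$. The image of $x^\alpha$ differs from $X^\alpha$ by an element of norm at most $\gamma r^{|\alpha|}$, where $\gamma=r|\hbar_0|/(\varepsilon\tau)<1$. The homomorphism therefore extends to an isometric bijection on $\hU_r$.
\end{proof}

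\begin{exam}
The deformation $U_\hbar$ is convergent for every $p$. Take the frame consisting of the $H_i$ and Lusztig's root vectors $E_\beta,F_\beta$, with suitable signs. Consider the ordered monomials in $(q-1)F_\beta$, $K_i^{\pm1}$ and $(q-1)E_\beta$. By De Concini and Procesi \cite[12.1]{DCP}, their span over the local ring of $\Q[q]$ at $q=1$ is an algebra which is commutative modulo $q-1$. So the commutator of two root vectors is $(q-1)^{-1}$ times a finite linear combination of such monomials. When we expand it in $\hbar$, the coefficient of $\hbar^n$ has degree at most $n+1$, and its norm grows at most exponentially in $n$. The relations involving the $H_i$ are undeformed. Hence Thm.~\ref{thm-rigid} applies to $U_\hbar$.
\end{exam}

\section{From associators to Drinfeld's isomorphism}

In this section we find an explicit radius of convergence for $U_\hbar$. For the rest of the paper we assume:
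\begin{itemize}
\item[(H)] $p>3$, and $p$ is greater than the Coxeter number of $\frg$.
\end{itemize}
Then $2$, the $d_i$ and $\det(a_{ij})$ are units in $o$, and $t\in\frg_o\otimes\frg_o$. We put $\theta=p^{-1/(p-2)}$.

Consider series $\sum u_n\hbar^n$ with coefficients in a normed algebra. We call such a series {\it moderate} if $u_0=1$ and $\|u_n\|\leq\theta^{1-n}$ for all $n\geq1$. The moderate series form a group under multiplication. Since $|n!|\geq p^{-(n-1)/(p-1)}$, the series $e^{\hbar u}$ is moderate if $\|u\|\leq1$.

An {\it associator} is the exponential $\Phi(x,y)$ of a Lie series without linear term which satisfies Drinfeld's pentagon and hexagon equations \cite{Dr2}. Alekseev, Podkopaeva and \v{S}evera \cite{APS} prove that there is an associator over $\Q$ whose denominators in degree $n$ divide
$$\prod_{\ell\leq n+1}\ell^{\lfloor b_\ell(n)\rfloor},\qquad b_\ell(n)=\frac{\ell n}{(\ell-1)^2}-\frac1{\ell-1},$$
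where $\ell$ runs through primes. We fix such a $\Phi$. If an integer $v\geq1$ satisfies $v\leq b_p(n)$, then
$$n\geq(p-2)v+\frac{v+p-1}{p}\geq(p-2)v+1 .$$
Hence $\Phi(\hbar u,\hbar u')$ is moderate whenever $\|u\|,\|u'\|\leq1$.

We recall the construction of Etingof and Kazhdan. Let $\frd=\frg\oplus\frh$. Its invariant form is the difference of the given forms on the two summands, and we denote its Casimir tensor by $\Omega$. Let
$$\frd_\pm=\{(x,\pm\bar x):x\in\frb^\pm\},$$
where $\bar x$ is the component of $x$ in $\frh$. Let $M_\pm=U(\frd)/U(\frd)\frd_\pm$, with generators $1_\pm$. The map
$$\phi:U(\frd)\to M_+\otimes M_-,\qquad u\mapsto u(1_+\otimes1_-),$$
is bijective. The twist of \cite[\S3]{EK1} has the form
\begin{equation}\label{eq-J}
(\phi^{-1}\otimes\phi^{-1})\big(Z\cdot(1_+\otimes1_-\otimes1_+\otimes1_-)\big).
\end{equation}
Here $Z\in U(\frd)^{\otimes4}[[\hbar]]$ is a product of the factor $e^{\hbar\Omega_{23}/2}$ and four factors $\Phi(\hbar u,\hbar u')^{\pm1}$, in which $u$ and $u'$ are sums of some of the $\Omega_{ij}$. We need no further information on $Z$. Let $J$ be the image of (\ref{eq-J}) under the projection $\frd\to\frg$. It has rational coefficients.

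\begin{thm}[Etingof--Kazhdan {\cite[\S\S3--4]{EK1}, \cite[\S\S3--4]{EK6}}]\label{thm-EK}
One has
$$\Phi(\hbar t_{12},\hbar t_{23})\,(\Delta\otimes1)(J)\,(J\otimes1)=(1\otimes\Delta)(J)\,(1\otimes J).$$
Over $\mathbb C[[\hbar]]$ there is an isomorphism of algebras $\psi:U_\hbar\to U(\frg)[[\hbar]]$ which is the identity modulo $\hbar$ and satisfies $\psi(H_i)=h_i$ as well as
$$(\psi\otimes\psi)\Delta_q(a)=J^{-1}\Delta(\psi(a))J,\qquad (\psi\otimes\psi)(R)=J_{21}^{-1}e^{\hbar t/2}J .$$
\end{thm}

The coefficient of $\hbar^n$ in $J$ obviously has total degree at most $2n$. For the main theorem we need to bound the degrees in the two factors separately.

\begin{lemma}\label{lem-J}
The series $J$ is moderate, and its coefficient of $\hbar^n$ lies in $U_{\leq n}\otimes U_{\leq n}$.
\end{lemma}

\begin{proof}
Since $p$ is odd, we have $\frd_o=\frd_{+,o}\oplus\frd_{-,o}$. The map $\phi$ respects the filtrations by degree. Its graded map over $o$ is the isomorphism
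$$S(\frd_o)\to S(\frd_o/\frd_{+,o})\otimes S(\frd_o/\frd_{-,o}).$$
So $\phi^{-1}$ preserves integrality and degree. The series $Z$ is moderate, and hence so is $J$.

Now filter $U(\frd)^{\otimes4}$ by the total degree in the first two factors. Every $\Omega_{ij}$ other than $\Omega_{12}$ has degree at most $1$. The element $\Omega_{12}$ has degree $2$, but it lies in $U(\frd)^{\otimes2}\otimes1\otimes1$, so $\ad\Omega_{12}$ raises the degree by at most $1$. Thus every $\ad\Omega_{ij}$ raises the degree by at most $1$.

In a nonzero iterated bracket of $n\geq2$ of the $\Omega_{ij}$, the two innermost entries are different. One of them is therefore not $\Omega_{12}$, and the bracket has degree at most $n$. Since $\log\Phi$ is a Lie series without linear term, the coefficient of $\hbar^n$ in each factor of $Z$ has degree at most $n$. The same then holds for $Z$. This bounds the degree in the first factor of $J$. For the second factor we interchange the roles of $\Omega_{12}$ and $\Omega_{34}$.
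\end{proof}

\begin{prop}\label{prop-psi}
The isomorphism $\psi$ of Thm.~\ref{thm-EK} can be chosen over $\Q$, independently of $p$, so that
$$\psi(E_i)=e_i+\sum_{n\geq1}\hbar^ne_{i,n},\qquad \psi(F_i)=f_i+\sum_{n\geq1}\hbar^nf_{i,n},$$
where $e_{i,n}$ and $f_{i,n}$ have degree at most $n+1$ and norm at most $\theta^{-n}$.
\end{prop}

\begin{proof}
For $u_i\in1+\hbar\mathbb C[[\hbar]]$, the substitution $E_i\mapsto u_iE_i$, $F_i\mapsto u_i^{-1}F_i$ is an automorphism of $U_\hbar$ which preserves $\Delta_q$ and $R$. We use it to arrange that the monomial $e_i$ has coefficient $1$ in $\psi(E_i)$.

The two properties in Lem.~\ref{lem-J} are preserved by products and inverses. They therefore hold for $q^{-t_0}J_{21}^{-1}e^{\hbar t/2}J$. The map $\psi$ preserves weights. By (\ref{eq-R}), the component of weight $(\alpha_i,-\alpha_i)$ of this series is thus
$$(q_i-q_i^{-1})\,\psi(E_i)\otimes\psi(F_i).$$
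The scalar series $(q_i-q_i^{-1})/\hbar$ has the unit $d_i$ as constant term, and its $n$-th coefficient has absolute value at most $\theta^{-n}$. Its inverse satisfies the same bound. Hence
$$\psi(E_i)\otimes\psi(F_i)=\sum_{n\geq0}\hbar^nT_n,\qquad T_n\in U_{\leq n+1}\otimes U_{\leq n+1},\qquad \|T_n\|\leq\theta^{-n},$$
and the $T_n$ have rational coefficients.

Extracting the coefficient of $e_i$ in the first factor gives the assertion for $\psi(F_i)$. Let $s_i\in1+\hbar\Q[[\hbar]]$ be the coefficient of $f_i$ in $\psi(F_i)$. The $n$-th coefficients of $s_i$ and $s_i^{-1}$ are bounded by $\theta^{-n}$. Extracting the coefficient of $f_i$ in the second factor gives the bounds for $s_i\psi(E_i)$, and hence for $\psi(E_i)$.
\end{proof}

\section{Affinoid quantum groups}

From now on $q\in1+\pi o$ is not a root of unity, and $U_q$ is taken over $K$. We fix a nonzero element $\varpi\in o$ and put $r=|\varpi|^{-1}$. By (H) the Lie algebra $\frg_o$ is generated by the $e_i,f_i,h_i$. The following is therefore a direct analogue of the definition of $\hU_r$.

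\begin{dfn}
Let $\cL\subset U_q$ be the Lie algebra over $o$ generated, under the commutator, by the elements $E_i$, $F_i$ and
$$H_i^{\pm}=\frac{K_i^{\pm1}-1}{q_i^{\pm1}-1}.$$
Let $A\subset U_q$ be the $o$-algebra generated by $\varpi\cL$, and let $\widehat A$ be its $\pi$-adic completion. The {\it affinoid quantum group} is $\hU_{q,\varpi}=\widehat A\otimes_oK$.
\end{dfn}

The Cartan part is shrunk along with the root vectors. In this respect the definition differs from that of \cite{Du1}, where the $K_i$ range over the whole unit circle.

\begin{lemma}\label{lem-span}
Suppose $|q-1|<|\varpi|$ and put $\cM=\varpi^{-1}A$. Then $\cM$ is a Lie algebra over $o$, and the image of $\cL$ in $\cM/\pi\cM$ has dimension at most $d$ over $k$.
\end{lemma}

\begin{proof}
We have $[\varpi\cL,\varpi\cL]\subseteq\varpi\cdot\varpi\cL$. The Leibniz rule gives $[A,A]\subseteq\varpi A$, so $\cM$ is a Lie algebra. It is also an $A$-bimodule. By hypothesis $(q-1)\cL\subseteq\pi A$, and in particular $K_i^{\pm1}\in1+\pi A$. Modulo $\pi\cM$ we obtain $H_i^-=q_iK_i^{-1}H_i^+\equiv H_i^+$ and
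$$[H_i^+,E_j]=\frac{q_i^{a_{ij}}-1}{q_i-1}E_jK_i\equiv a_{ij}E_j,\qquad [E_i,F_j]=\delta_{ij}H_i^+\frac{1+K_i^{-1}}{1+q_i^{-1}}\equiv\delta_{ij}H_i^+ .$$
Likewise $[H_i^+,F_j]\equiv-a_{ij}F_j$. So the image of $\cL$ is the sum of three spaces: the span of the $H_i^+$, the Lie algebra generated by the $E_i$, and the Lie algebra generated by the $F_i$.

Let $l_i$ and $r_i$ denote left and right multiplication by $E_i$, and put $m=1-a_{ij}$ for $i\neq j$. The quantum Serre relation can be written as
$$\prod_{s=0}^{m-1}\big(l_i-q_i^{m-1-2s}r_i\big)E_j=0 .$$
Each factor differs from $\ad E_i$ by an operator which maps $\cM$ into $\pi\cM$. Hence the $E_i$ satisfy the classical Serre relations in $\cM/\pi\cM$. So do the $F_i$.

It remains to see that the Serre relations present $\frn_k$. For $p$ greater than the Coxeter number, Kostant's description of $H_2(\frn_k,k)$ remains valid \cite{FP}. Its weights are the $(1-a_{ij})\alpha_i+\alpha_j$ with $i\neq j$. By Hopf's formula, the relations among the generators $e_i$ of $\frn_k$ are generated in these weights. In each of these weights the free Lie algebra is spanned by the corresponding Serre element. The three spaces above thus have total dimension at most $\dim\frh+2N=d$.
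\end{proof}

Suppose now that $|q-1|<\theta|\varpi|$, and put $\hbar_0=2\log q$. Then $|\hbar_0|=|q-1|$ and $r|\hbar_0|<\theta$. The series $\sum u_n\hbar^n$ with $\|u_n\|_r|\hbar_0|^n\to0$ form a ring, on which evaluation at $\hbar_0$ is a homomorphism to $\hU_r$. This ring contains the series $\psi(K_i^{\pm1})=\exp(\pm\hbar d_ih_i/2)$. By Prop.~\ref{prop-psi} it also contains $\psi(E_i)$ and $\psi(F_i)$. Evaluation therefore gives an algebra homomorphism
$$\psi_q:U_q\longrightarrow\hU_r .$$
The same estimates show that
\begin{equation}\label{eq-close}
\|\psi_q(E_i)-e_i\|_r<r,\qquad \|\psi_q(F_i)-f_i\|_r<r,\qquad \|\psi_q(H_i^\pm)-h_i\|_r<r .
\end{equation}

\begin{thm}\label{thm-main}
\begin{itemize}
\item[(i)] If $|q-1|<\theta|\varpi|$, then $\psi_q$ extends to an isomorphism of Banach algebras $\hU_{q,\varpi}\to\hU_r$ which identifies the unit balls.
\item[(ii)] If $|q-1|\geq|\varpi|$, then $\hU_{q,\varpi}$ and $\hU_r$ are not isomorphic as $K$-algebras.
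\end{itemize}
In particular, if the ramification index of $K$ is smaller than $p-2$, the two algebras are isomorphic if and only if $|q-1|<|\varpi|$.
\end{thm}

\begin{proof}
(i) Let $B$ be the unit ball of $\hU_r$. By (\ref{eq-norm}), $\varpi^{-1}B$ is a Lie algebra over $o$. By (\ref{eq-close}) it contains $\psi_q(\cL)$, so that $\psi_q(A)\subseteq B$.

Write each $x_j$ as a Lie polynomial over $o$ in the $e_i,f_i,h_i$. Let $X_j\in\cL$ be the same polynomial in the $E_i,F_i,H_i^+$. By (\ref{eq-close}) we have $\psi_q(X_j)\equiv x_j$ modulo $\pi\varpi^{-1}B$. So $X_1,\dots,X_d$ are linearly independent in $\cM/\pi\cM$. By Lem.~\ref{lem-span} they span the image of $\cL$.

It follows that the elements $y_j=\varpi X_j$ span the image of $\varpi\cL$ in $A/\pi A$. This image is closed under commutators and generates $A/\pi A$. Hence the ordered monomials $y^\alpha$ span $A/\pi A$. Their images $(\varpi x)^\alpha$ form a basis of $B/\pi B$, so the map $A/\pi A\to B/\pi B$ is bijective. Since $A$ and $B$ are torsion-free, the same holds modulo every power of $\pi$. We conclude that $\widehat A\simeq B$.

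(ii) For any choice of signs there is a character $\chi$ of $U_q$ with $\chi(E_i)=\chi(F_i)=0$ and $\chi(K_i)=\pm1$. We have $|q_i^{\pm1}-1|=|q-1|\geq|\varpi|$, and so $\chi(\varpi\cL)\subseteq o$. Thus all these characters extend to $\hU_{q,\varpi}$.

On the other hand, a character of $\hU_r$ vanishes on $\frg=[\frg,\frg]$. Every element of $\hU_r$ without constant term has the form $\sum_ju_jx_j$ with $u_j\in\hU_r$. So $\hU_r$ has only one character.

Finally, if the ramification index is smaller than $p-2$, then $|\pi|<\theta$. In that case (i) and (ii) cover all possibilities.
\end{proof}

\section{Application to braided categories}

In this section we assume that $|q-1|<\theta|\varpi|^2$, that is, $r^2|\hbar_0|<\theta$. A {\it Banach module} over a Banach algebra is a $K$-Banach space with a continuous action of that algebra. The coproduct $\Delta$ extends to a continuous homomorphism $\hU_r\to\hU_r\hot\hU_r$. So the completed tensor product of two Banach $\hU_r$-modules is again such a module. We write $\sigma$ for the flip of two tensor factors.

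\begin{thm}\label{thm-DK}
\begin{itemize}
\item[(i)] The series $\Phi(\hbar_0t_{12},\hbar_0t_{23})$ and $e^{\hbar_0t/2}$ converge in the completed tensor powers of $\hU_r$. The Banach $\hU_r$-modules form a braided monoidal category, with associativity constraint $\Phi(\hbar_0t_{12},\hbar_0t_{23})$ and braiding $\sigma e^{\hbar_0t/2}$.
\item[(ii)] The coproduct $\Delta_q$ extends continuously to $\hU_{q,\varpi}$, and the series {\rm(\ref{eq-R})} converges in $\hU_{q,\varpi}\hot\hU_{q,\varpi}$. The Banach $\hU_{q,\varpi}$-modules form a braided monoidal category, with trivial associativity constraint and braiding $\sigma R$.
\item[(iii)] Pull-back along $\psi_q$, with tensor structure given by $J(\hbar_0)$, is an equivalence of braided monoidal categories.
\end{itemize}
\end{thm}

In (ii) the factor $q^{t_0}$ is formed with the elements $H_i=\log K_i/\log q_i$.

\begin{proof}
Consider a moderate series over a tensor power of $U$ whose $n$-th coefficient has total degree at most $2n$. At $\hbar_0$ its $n$-th term has $r$-norm at most $(r^2|\hbar_0|/\theta)^n$. So the series converges, and its sum is a unit at distance less than $1$ from $1$. This applies to $\Phi(\hbar t_{12},\hbar t_{23})$, to $e^{\hbar t/2}$, to $q^{t_0}$ and, by Lem.~\ref{lem-J}, to $J$. Evaluation at $\hbar_0$ commutes with products and with $\Delta$. Hence the pentagon and hexagon equations and the identities of Thm.~\ref{thm-EK} hold at $\hbar_0$. This proves (i).

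Identify $\hU_{q,\varpi}$ with $\hU_r$ by Thm.~\ref{thm-main}. Then $H_i$ becomes $h_i$. On the generators of $U_q$, and so on all of $U_q$, the coproduct $\Delta_q$ agrees with the continuous homomorphism $J(\hbar_0)^{-1}\Delta(\cdot)J(\hbar_0)$. This gives its extension.

Next consider the element
$$q^{-t_0}J_{21}(\hbar_0)^{-1}e^{\hbar_0t/2}J(\hbar_0).$$
Like every element of $\hU_r\hot\hU_r$, it is the convergent sum of its weight components. By Thm.~\ref{thm-EK} these components are the $\Theta_\mu$. Indeed, for each $\mu$ we may clear the denominators of $\Theta_\mu$ in the formal identity and then evaluate, and these denominators do not vanish at $q$. So (\ref{eq-R}) converges to $J_{21}(\hbar_0)^{-1}e^{\hbar_0t/2}J(\hbar_0)$.

For Banach modules $V$ and $W$, the operator $J(\hbar_0)$ on $V\hot W$ therefore carries the action through $\Delta_q$ to the action through $\Delta$. It also carries $\sigma R$ to $\sigma e^{\hbar_0t/2}$. By the first identity of Thm.~\ref{thm-EK} it is compatible with the associativity constraints. This proves (ii) and (iii).
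\end{proof}

\begin{cor}
Let $V$ be a Banach space on which $\frg_o$ acts by operators of norm at most $r$, and let $m\geq2$. The two representations of the braid group on $V^{\hot m}$, given by the $R$-matrix and by the pair $(\Phi,e^{\hbar_0t/2})$, are isometrically isomorphic.
\end{cor}

\begin{proof}
The action extends to $\hU_r$, and the theorem provides an isomorphism built from $J(\hbar_0)$ and its images under iterated coproducts. These elements and their inverses have norm at most $1$.
\end{proof}

\section{Characters and dimension}

We return to the weaker assumption $|q-1|<\theta|\varpi|$. Let $\lambda\in\frh_K^*$ satisfy $|\lambda(h_i)|\leq r$ for all $i$. We write $L(\lambda)$ for the simple $U$-module of highest weight $\lambda$. We write $L_q(\lambda)$ for the simple highest weight $U_q$-module on whose highest weight vector $K_i$ acts by $q_i^{\lambda(h_i)}$. For formal $q$ the following statement is due to Etingof and Kazhdan \cite{EK6}.

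\begin{cor}
The modules $L_q(\lambda)$ and $L(\lambda)$ have the same character.
\end{cor}

\begin{proof}
Give the Verma module $M(\lambda)\simeq U(\frn^-_K)$ the norm $\|\cdot\|_r$. By the assumption on $\lambda$, the $x_j$ act on it with norm at most $r$. So its completion is a Banach $\hU_r$-module. Since $\psi_q$ preserves weights, $U_q$ acts on $M(\lambda)$ itself.

Both $U$ and $\psi_q(U_q)$ are dense in $\hU_r$. Hence their elements of any given weight are dense in the corresponding weight space of $\hU_r$. The weight spaces of $M(\lambda)$ are finite-dimensional, so a graded subspace is stable under $U$ if and only if it is stable under $U_q$. All submodules are graded, because $q$ is not a root of unity. Thus $L(\lambda)$ is a simple $U_q$-module, and it has the required highest weight.
\end{proof}

Recall that the canonical dimension of a finitely generated module $M$ over an Auslander regular ring $S$ of global dimension $d$ is $d-\min\{j:\operatorname{Ext}^j_S(M,S)\neq0\}$. We obtain a form of Bernstein's inequality for affinoid quantum groups.

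\begin{cor}
Suppose in addition that $|\varpi|<1$. Then $\hU_{q,\varpi}$ is a noetherian Auslander regular domain of global dimension $d$. A finitely generated module over it is either finite-dimensional over $K$, or its canonical dimension is at least half the dimension of the minimal nonzero nilpotent orbit of $\frg$.
\end{cor}

\begin{proof}
By (H) the prime $p$ is very good for $\frg$. The same assertions for $\hU_r$ are then results of Ardakov and Wadsley \cite[\S\S3, 9]{AW}, the inequality being their Thm.~9.10. Now apply Thm.~\ref{thm-main}.
\end{proof}

\end{document}
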